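# The Ricci pinching functional on arbitrary solvable Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an algebraic upper bound for $F=\mathrm{scal}^2/|\mathrm{Ric}|^2$ on the left-invariant metrics of any solvable Lie group, with equality exactly at solvsolitons. This answers a question of Lauret and Will. The bound is the supremum of $F$ if and only if the group is of real type. If the Killing form is positive semidefinite, every critical point of $F$ is a solvsoliton. In contrast, we construct unimodular solvable groups on which $F$ has a global maximum, or a non-global local maximum, that is not a Ricci soliton.

## 1. Introduction

Let $S$ be a simply connected non-abelian solvable Lie group of dimension $n$, with Lie algebra $\mathfrak s$ and nilradical $\mathfrak n$. Put $m=\dim\mathfrak n$ and $r=n-m$. All metrics are left-invariant. On non-flat metrics define
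$$F=\frac{\mathrm{scal}^2}{|\mathrm{Ric}|^2},\qquad M_S=\sup F .$$
A metric is a *solvsoliton* if $\mathrm{Ric}\in\mathbb RI+\mathrm{Der}(\mathfrak s)$.

Let $q=|\beta|^{-2}$, where $\beta$ is the beta operator of $\mathfrak n$ recalled in §2, and let $q=0$ if $\mathfrak n$ is abelian. By Lie's theorem, the eigenvalues of $\operatorname{ad}Y|_{\mathfrak n}$ are given by linear maps $\lambda_1,\dots,\lambda_m:\mathfrak s\to\mathbb C$, whose common kernel is $\mathfrak n$. Set
$$\kappa(Y)=\sum_j(\operatorname{Re}\lambda_j(Y))^2 .$$
The group is of *real type* if $\kappa$ is positive definite on $\mathfrak s/\mathfrak n$.

### Previous results

- For **unimodular** $S$, Lauret and Will [LW1, Theorem 1.2], building on Böhm and Lafuente [BL1, BL2], proved that $F\le r+q$, with equality exactly at solvsolitons. They also proved that $M_S=r+q$ if $S$ is moreover of real type.
- Without unimodularity, they identified the global maxima with the solvsolitons for almost-abelian groups [LW1, Theorem 1.5], and for groups with $r=1$ that admit a solvsoliton [LW2, Theorem 1.1].
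- For abelian $\mathfrak n$, they proved that a solvsoliton is maximal among the metrics having the same orthogonal complement of $\mathfrak n$ [LW2, Theorem 1.2].

Whether solvsolitons always maximize $F$ is asked in [LW1, LW2]; see also [J, Open Problem 5.14]. Three further questions are left open in [LW1, §§1, 6], even for unimodular groups.

- **(Q1)** Can $F$ have a global maximum on a group that has no solvsoliton?
- **(Q2)** On a group that has a solvsoliton, can $F$ have other local maxima?
- **(Q3)** Can a Ricci soliton be a local maximum without being a global one?

### New results

The correction for non-unimodularity is the invariant
$$\tau=\sup\{(\operatorname{tr}\operatorname{ad}Y)^2:\ \kappa(Y)\le1\}.$$
It is the squared length of the orthogonal projection of $(1,\dots,1)\in\mathbb R^m$ onto the subspace $\{(\operatorname{Re}\lambda_j(Y))_j:Y\in\mathfrak s\}$. Thus $0\le\tau\le m$, and $\tau=0$ exactly when $S$ is unimodular.

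**Theorem A.** *Let $S$ be as above and put $\Lambda=r+q+\tau$.*

1. *Every non-flat metric satisfies $F\le\Lambda$, with equality if and only if it is a solvsoliton.*
2. *If $S$ is of real type, then $M_S=\Lambda$. Hence the global maxima of $F$ are exactly the solvsolitons.*
3. *There is $\varepsilon_n>0$, depending only on $n$, such that $M_S\le\Lambda-\varepsilon_n$ whenever $S$ is not of real type.*

**Theorem B.** *Suppose that the Killing form of $\mathfrak s$ is positive semidefinite, as it is when $S$ is completely solvable. Then $F$ has positive derivative along the Ricci flow at every metric that is not a solvsoliton. In particular, every critical point of $F$ is a solvsoliton and a global maximum.*

The next theorem answers (Q1)–(Q3) affirmatively. It also shows that the hypotheses of Theorems A(2) and B cannot be dropped.

**Theorem C.**

1. *There is a unimodular solvable group of dimension 34, with no non-flat solvsoliton, on which $F$ attains its supremum. No maximizer is a Ricci soliton.*
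2. *There is a unimodular group of real type and dimension 34 that admits a solvsoliton, and on which $F$ has a local maximum that is neither global nor a Ricci soliton.*
3. *There is a unimodular solvable group of dimension 5 with a Ricci soliton that is a local, but not a global, maximum of $F$.*

In particular, the assertion about global maxima on a fixed group in [LW1, Theorem 1.2(v)] needs the real type hypothesis. We do not determine $M_S$ for groups that are not of real type, and we do not claim that 34 is minimal.

## 2. Preliminaries

### Curvature

Fix a metric. Write $\mathfrak a=\mathfrak n^\perp$, let $\mu$ be the bracket of $\mathfrak s$, and let $\nu$ be that of $\mathfrak n$. We use $\langle X,X'\rangle=\operatorname{tr}(X^tX')$, $\operatorname{sym}X=\frac12(X+X^t)$, and $|\mu|^2=\sum_{j,l}|\mu(e_j,e_l)|^2$ for an orthonormal basis $(e_j)$.

The action $k\cdot\mu=k\mu(k^{-1}\cdot,k^{-1}\cdot)$ has derivative $\pi$, and $\pi(X)^t=\pi(X^t)$. Replacing $\mu$ by $k\cdot\mu$ is equivalent to replacing the metric by $\langle k\cdot,k\cdot\rangle$.

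Let $B$ be the operator of the Killing form. Define $H\in\mathfrak a$ by $\langle H,\cdot\rangle=\operatorname{tr}\operatorname{ad}(\cdot)$. Heber's modified Ricci operator [H] is
$$R=\mathrm{Ric}+\operatorname{sym}\operatorname{ad}H .$$
For an orthonormal basis $(Y_k)$ of $\mathfrak a$, put $A_k=\operatorname{ad}Y_k|_{\mathfrak n}$ and $v_{kl}=[Y_k,Y_l]\in\mathfrak n$. The standard curvature formulas [L2, §4] read
$$\langle R,X\rangle=\tfrac14\langle\pi(X)\mu,\mu\rangle-\tfrac12\langle B,X\rangle\qquad(X\in\mathfrak{gl}(\mathfrak s)),\tag{1}$$
$$\langle RY,Z\rangle=-\langle\operatorname{sym}\operatorname{ad}Y,\operatorname{ad}Z\rangle\qquad(Y\in\mathfrak a,\ Z\in\mathfrak s),\tag{2}$$
$$R_{\mathfrak n}=R^\nu+\tfrac12\sum_k[A_k,A_k^t]+\tfrac14\sum_{k,l}v_{kl}v_{kl}^t.\tag{3}$$
Here $R_{\mathfrak n}$ is the $\mathfrak n$-block of $R$, and $\langle R^\nu,X\rangle=\frac14\langle\pi(X)\nu,\nu\rangle$. Taking traces gives
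$$u:=-\operatorname{tr}R=\tfrac14|\nu|^2+\sum_k|\operatorname{sym}A_k|^2+\tfrac14\sum_{k,l}|v_{kl}|^2.\tag{4}$$
By Milnor's description of flat metrics [M], $u>0$ exactly for non-flat metrics.

Every derivation $D$ of $\mathfrak s$ has image in $\mathfrak n\subset\ker B$. Hence $BD=0$, and (1) gives $R\perp\mathrm{Der}(\mathfrak s)$. With $h=|H|^2$ and $s=|\operatorname{sym}\operatorname{ad}H|^2$, it follows that
$$-\mathrm{scal}=u+h,\qquad|\mathrm{Ric}|^2=|R|^2+s.\tag{5}$$
We put $F^*=u^2/|R|^2$.

### Matrices

For a complex matrix $A$ and a real diagonal matrix $X=\operatorname{diag}(x_j)$,
$$\langle[A,A^*],X\rangle=\sum_{j,l}(x_j-x_l)|A_{jl}|^2.\tag{6}$$
If $A$ is a real $d\times d$ matrix with eigenvalues $z_j$, then the inequalities of Schur and Henrici [He] give
$$0\le|\operatorname{sym}A|^2-\sum_j(\operatorname{Re}z_j)^2\le C_d\,|[A,A^t]|.\tag{7}$$
Indeed, in a unitary basis $A$ is diagonal plus a strictly upper triangular matrix $U$. The middle term is $\frac12|U|^2$, and (6) with $X=\operatorname{diag}(d,\dots,1)$ bounds it.

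### The beta operator

We use [L2, Theorem 3.1] and [L1, Theorem 2.10, Propositions 2.12 and 2.14], in the arXiv numbering. We state them for the rescaled operator $b=\beta/|\beta|^2$.

*A non-abelian metric nilpotent Lie algebra $(\mathfrak n,\nu)$ carries a symmetric operator $b$ with the following properties. Its spectrum is independent of the metric, and only finitely many spectra occur in each dimension.*

- **(b1)** $|b|^2=-\operatorname{tr}b=q$, and $I+b$ is positive definite.
- **(b2)** $\nu$ lies in the sum of the nonnegative eigenspaces of $\pi(I+b)$.
- **(b3)** For $D\in\mathrm{Der}(\mathfrak n)$ we have $\langle b,D\rangle=0$ and $\langle[b,D],D\rangle\ge0$, with equality only if $[b,D]=0$.
- **(b4)** Let $\nu_0$ be the component of $\nu$ in $\ker\pi(I+b)$. Then $|e^X\cdot\nu_0|$ has a positive lower bound as $X$ ranges over the symmetric operators with $[X,b]=0$ and $\langle X,b\rangle=0$.

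For abelian $\mathfrak n$ we put $b=0$, and (b1)–(b3) hold trivially.

## 3. Proof of Theorem A

Put $p=r+q>0$ and $W=(-I_{\mathfrak a})\oplus b$. Then
$$|W|^2=-\operatorname{tr}W=p,\qquad W\perp\mathrm{Der}(\mathfrak s).$$
By (3), the number $\delta=\langle R,I+W\rangle=\langle R,W\rangle-u$ satisfies
$$\delta=\tfrac14\langle\pi(I+b)\nu,\nu\rangle+\tfrac12\sum_k\langle[b,A_k],A_k\rangle+\tfrac14\sum_{k,l}\langle(I+b)v_{kl},v_{kl}\rangle.\tag{8}$$
Every summand is nonnegative, as in [L2, Lemma 4.9]. If the metric is scaled so that $u=p$, then
$$|R-W|^2+2\delta=|R|^2-p=\frac{p^2}{F^*}-p.\tag{9}$$
Hence $F^*\le p$. This is the estimate of [BL1].

### The upper bound

The definition of $\tau$ and (7) give
$$h^2=(\operatorname{tr}\operatorname{ad}H)^2\le\tau\,\kappa(H)\le\tau s.$$
By the Cauchy–Schwarz inequality,
$$(u+h)^2\le\big(\sqrt{F^*}\,|R|+\sqrt\tau\sqrt s\big)^2\le(F^*+\tau)(|R|^2+s).$$
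Together with (5), this proves
$$F\le F^*+\tau\le\Lambda.\tag{10}$$

### Almost equality

The following lemma does not assume that the brackets are bounded, or that the Lie algebras are isomorphic.

**Lemma 1.** *Consider a sequence of non-flat metric solvable Lie algebras of dimension $n$ with $p-F^*\to0$. Then all but finitely many are of real type, and $\Lambda-F\to0$.*

*Proof.* Scale so that $u=p$. Terms with $r=0$ are of real type and have $\Lambda-F=p-F^*$, so assume $r>0$. There are finitely many possibilities for $r$ and for the spectrum of $b$. Thus (9) gives $R-W\to0$ and $\delta\to0$.

In each algebra choose any unit vector $Y\in\mathfrak a$. Take $Y_1=Y$, and put $A=A_1$ and $C=[A,A^t]$. By (8),
$$v_{kl}\to0,\qquad\langle b,C\rangle=\langle[b,A],A\rangle\to0.$$
Since $|\nu|^2\le4p$, we also have $[A,A_k]=\operatorname{ad}v_{1k}|_{\mathfrak n}\to0$.

Both $\pi$ and the commutator representation respect transposes, and $\pi(A)\nu=0$. Therefore
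$$\langle R^\nu,C\rangle=\tfrac14|\pi(A^t)\nu|^2,\qquad\langle[A_k,A_k^t],C\rangle=|[A^t,A_k]|^2-|[A,A_k]|^2 .$$
Pairing (3) with $C$ now gives
$$\begin{aligned}\tfrac14|\pi(A^t)\nu|^2+\tfrac12\sum_k|[A^t,A_k]|^2
={}&\Big\langle R_{\mathfrak n}-b-\tfrac14\sum_{k,l}v_{kl}v_{kl}^t,\ C\Big\rangle\\&+\langle b,C\rangle+\tfrac12\sum_k|[A,A_k]|^2.\end{aligned}\tag{11}$$
The left side is at least $\frac12|C|^2$, and the right side is $o(1)|C|+o(1)$. Hence $C\to0$.

By (2),
$$|\operatorname{sym}A|^2+\tfrac12\sum_k|v_{1k}|^2=|\operatorname{sym}\operatorname{ad}Y|^2=-\langle RY,Y\rangle\to1 .$$
So (7) yields $\kappa(Y)\to1$. Since the choices of $Y$ were arbitrary, both limits are uniform on the unit sphere of $\mathfrak a$.

In particular, $\kappa$ is eventually positive definite on $\mathfrak a$. Moreover $s=(1+o(1))h$, and $\tau=(1+o(1))h$ because $\operatorname{tr}\operatorname{ad}Y=\langle H,Y\rangle$. As $\tau\le n$ and $|R|^2=p+o(1)$,
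$$F=\frac{(p+h)^2}{|R|^2+s}=p+\tau+o(1).\qquad\blacksquare$$

### Proof of (1)

By (10), $F=\Lambda$ implies $F^*=p$. The converse is Lemma 1 for a constant sequence. It remains to show that $F^*=p$ characterizes solvsolitons.

Suppose $F^*=p$, and scale so that $u=p$. Then $R=W$ and $\delta=0$. By (8), we have $v_{kl}=0$, $[b,A_k]=0$ and $I+b\in\mathrm{Der}(\mathfrak n)$. Thus $I+W\in\mathrm{Der}(\mathfrak s)$.

For every unit $Y\in\mathfrak a$, the right side of (11) vanishes. So $A^t$ is a derivation of $\mathfrak n$ commuting with all $A_k$, and $(\operatorname{ad}Y)^t=0\oplus A^t$ is a derivation of $\mathfrak s$. Consequently
$$\mathrm{Ric}=-I+(I+W)-\operatorname{sym}\operatorname{ad}H\in\mathbb RI+\mathrm{Der}(\mathfrak s).$$

Conversely, a solvsoliton has $R=-cI+\operatorname{sym}D$ for some $c\in\mathbb R$ and some derivation $D$. Pairing with $R$ and with $W$ gives $|R|^2=cu$ and $\langle R,W\rangle=cp$. Hence $c>0$ and $c^2p^2\le|R|^2|W|^2=cup$. Thus $F^*=u/c\ge p$, so $F^*=p$. $\blacksquare$

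### Proof of (3)

Otherwise there is a sequence of metric Lie algebras of dimension $n$, none of real type, with $\Lambda-F\to0$. By (10), $p-F^*\to0$, contradicting Lemma 1. $\blacksquare$

### Proof of (2)

By Lemma 1, it suffices to find metrics on $S$ with $F^*\to p$. We use a version of the Lyapunov function of [BL1, BL2].

Fix a metric and its operator $W$. Let $G\subset\mathrm{GL}(\mathfrak s)$ be the group that preserves, for every $t$, the sum of the eigenspaces of $W$ with eigenvalue at least $t$. By (b1), $G$ preserves $\mathfrak n$.

For $k\in G$, let $\ell$ be its block diagonal part with respect to the eigenspaces of $W$. Write $\ell=oe^X$, with $o$ orthogonal and $X$ symmetric, both commuting with $W$. Put
$$\chi_{\mathfrak a}=-\operatorname{tr}X_{\mathfrak a},\qquad\chi_{\mathfrak n}=\langle b,X_{\mathfrak n}\rangle,\qquad\chi=\chi_{\mathfrak a}+\chi_{\mathfrak n}.$$
The function $\chi$ is a linear combination of the numbers $\log|\det|$ of the diagonal blocks. It is therefore a homomorphism $G\to\mathbb R$, with differential $\langle W,\cdot\rangle$. We claim that
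$$\Phi(k)=\log u(k\cdot\mu)-\tfrac2p\chi(k)$$
is bounded below. In the next two paragraphs, the $c_j>0$ do not depend on $k$.

Suppose $r>0$. Then (4), (7), the real type hypothesis and the arithmetic–geometric mean inequality give
$$u(k\cdot\mu)\ge\sum_j\kappa(\ell^{-1}Y_j)\ge c_1|\det\ell_{\mathfrak a}|^{-2/r}=c_1e^{2\chi_{\mathfrak a}/r}.$$

Suppose $q>0$. The unipotent radical of $G$ only adds components of higher $\pi(I+b)$-eigenvalue. So by (b2), the component of $k|_{\mathfrak n}\cdot\nu$ in $\ker\pi(I+b)$ is $\ell_{\mathfrak n}\cdot\nu_0$. The operator $X_0=X_{\mathfrak n}+(\chi_{\mathfrak n}/q)I$ is orthogonal to $b$. By (4) and (b4),
$$u(k\cdot\mu)\ge\tfrac14|e^{X_{\mathfrak n}}\cdot\nu_0|^2=\tfrac14e^{2\chi_{\mathfrak n}/q}|e^{X_0}\cdot\nu_0|^2\ge c_2e^{2\chi_{\mathfrak n}/q}.$$
The geometric mean of these two bounds with weights $r/p$ and $q/p$, omitting a bound of weight zero, proves the claim.

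Give $G$ a right-invariant Riemannian metric, which is complete. By Ekeland's principle [E], there is a sequence in $G$ along which $|d\Phi|\to0$. For $Z\in\operatorname{Lie}(G)$, differentiating $u=\frac14|\mu|^2+\frac12\operatorname{tr}B$ and using (1) gives
$$\frac d{dt}\Big|_0\Phi(e^{tZ}k)=2\Big\langle\frac Ru-\frac Wp,\ Z\Big\rangle,$$
where $R$ and $u$ belong to $k\cdot\mu$. Every symmetric operator is the symmetric part of such a $Z$. Hence $R/u\to W/p$ along the sequence, and $F^*=|R/u|^{-2}\to p$. $\blacksquare$

## 4. Proof of Theorem B

Define
$$Q(X,X')=\tfrac14\langle\pi(X)\mu,\pi(X')\mu\rangle+\tfrac12\langle BX,X'\rangle,\qquad Q(X)=Q(X,X).$$
If $B\ge0$, then $Q(X)\ge0$, and $Q(X)=0$ forces $X\in\mathrm{Der}(\mathfrak s)$.

This positivity expresses the convexity of $u$, which goes back to Heber [H]. Under the same hypothesis, Fusi, Lafuente and Stanfield [FLS] give a moment map interpretation of the Ricci curvature and derive a monotone quantity from it. We claim no novelty for the unimodular case of Theorem B. The point here is that the terms of $F$ involving $H$ also combine into squares.

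**Proposition 2.** *For a non-flat metric on any solvable group, put $c=|\mathrm{Ric}|^2/|\mathrm{scal}|$, $P=R+cI$ and $D=\operatorname{ad}H$. Along the Ricci flow,*
$$|\mathrm{Ric}|^2\,\frac d{dt}\log F=4Q(P)+Q(D^t)+4|PH|^2.\tag{12}$$

*Proof.* For symmetric $X$, let a dot denote the derivative at $t=0$ along $e^{tX}\cdot\mu$. Then
$$\dot B=-XB-BX,\qquad\dot H=-XH,\qquad\dot D=[X,D]-2\operatorname{ad}(XH).$$
By (1), $\langle\dot R,X'\rangle=2Q(X,X')$ for symmetric $X'$. Therefore
$$(|R|^2)^{\cdot}=4Q(X,R),\qquad\dot u=-2Q(X,I),\qquad\dot h=-2\langle XH,H\rangle.$$
Using (2), we also get
$$\dot s=2\langle\operatorname{sym}D,\dot D\rangle=\langle X,[D,D^t]\rangle+4\langle RH,XH\rangle.$$
It follows from (5) that
$$\begin{aligned}-|\mathrm{Ric}|^2(\log F)^{\cdot}&=(|R|^2+s)^{\cdot}-2c(\dot u+\dot h)\\&=4Q(X,P)+\langle X,[D,D^t]\rangle+4\langle PH,XH\rangle.\end{aligned}$$

The Ricci flow corresponds to $X=-\mathrm{Ric}=-P+cI+\operatorname{sym}D$. The derivative of $F$ vanishes in the directions of scalars, derivations and skew-symmetric operators. So we may take $X=-P$ instead. Finally, (1), $\pi(D)\mu=0$ and $BD=0$ give
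$$\langle P,[D,D^t]\rangle=\tfrac14|\pi(D^t)\mu|^2+\tfrac12\operatorname{tr}(BD^tD)=Q(D^t).\qquad\blacksquare$$

If $B\ge0$, the right side of (12) is nonnegative. If it vanishes, then $P$ and $D^t$ are derivations, and $\mathrm{Ric}=-cI+P-\operatorname{sym}D$ shows that the metric is a solvsoliton. Together with Theorem A(1), this proves Theorem B. $\blacksquare$

## 5. Proof of Theorem C

Define $N_d\in\mathfrak{gl}_d(\mathbb R)$ by $N_de_j=\sqrt{j(d-j)/2}\;e_{j+1}$. Then $[N_d,N_d^t]=\operatorname{diag}(j-\frac{d+1}2)$, and
$$2|\operatorname{sym}N_d|^2=|N_d|^2=|[N_d,N_d^t]|^2=\frac{d^3-d}{12}.\tag{13}$$

If a real $d\times d$ matrix $J$ has a cyclic vector, then **$N_d$ is a limit of conjugates of nonzero multiples of $J$.** Indeed, $\varepsilon J$ is conjugate to its companion matrix. As $\varepsilon\to0$, that matrix tends to a nilpotent Jordan block of size $d$, which is conjugate to $N_d$.

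### 5.1 A family of groups

Let $V=\mathbb C^{16}$, regarded as a real vector space. Let $\lambda=(\lambda_1,\dots,\lambda_{16})$ consist of nonzero real-linear maps $\mathbb R^2\to\mathbb C$ with trivial common kernel and $\sum\operatorname{Re}\lambda_j=0$. Put
$$\rho(Y)=\operatorname{diag}(\lambda_j(Y)),\qquad\mathfrak s_\lambda=\mathbb R^2\ltimes_\rho V.$$
This algebra is unimodular, has dimension 34 and nilradical $V$, and has $\Lambda=2$.

Let $\mathcal P$ be the space of triples $(g_0,g_V,\omega)$, where $g_0$ and $g_V$ are inner products on $\mathbb R^2$ and $V$, and $\omega\in V$. A triple defines the metric $g_0\oplus g_V$ on $\mathbb R^2\oplus V$, with brackets
$$[e_1,e_2]=\omega,\qquad[Y,X]=\rho(Y)X,\qquad[V,V]=0 .$$

Every metric on $\mathfrak s_\lambda$ is isometrically isomorphic to one of these. To see this, write $V^\perp$ as the graph of $\phi:\mathbb R^2\to V$. Let $g_0$ be the quotient metric and $g_V$ the restricted metric, and put $\omega=\rho(e_1)\phi e_2-\rho(e_2)\phi e_1$. The resulting map from metrics to $\mathcal P$ is continuous, and it is onto because no $\lambda_j$ vanishes. So it suffices to find maxima of the corresponding function $F_\lambda$ on $\mathcal P$.

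The group $\Gamma=\mathbb R_{>0}\times(\mathbb C^*)^{16}$ acts on $\mathcal P$. The first factor scales the metric, and the second pushes $(g_V,\omega)$ forward by diagonal maps. This action is independent of $\lambda$ and preserves every $F_\lambda$.

For a $g_0$-orthonormal basis $Y_1,Y_2$, put
$$v=[Y_1,Y_2],\quad\zeta=\tfrac12|v|^2,\quad\alpha_k=|\operatorname{sym}A_k|^2,\quad T=\tfrac12\sum_k[A_k,A_k^t].$$
Formulas (2)–(4) become
$$u=\alpha_1+\alpha_2+\zeta,\qquad\langle\mathrm{Ric}\,Y_k,Y_k\rangle=-\alpha_k-\zeta,\qquad\mathrm{Ric}_V=T+\tfrac12vv^t.\tag{14}$$
The mixed block of $\mathrm{Ric}$ vanishes when $v=0$.

We first take $\lambda=i\theta$ with $\theta_j\in(\mathbb R^2)^*$. Call $\theta$ *generic* if $\Theta=\{\pm\theta_j\}$ has 32 points and every function on $\Theta$ is the restriction of a polynomial of degree at most 7. In that case, a line contains at most 8 points of $\Theta$.

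**Lemma 3.** *There is a generic $\theta$ with $\sup F_{i\theta}>2-\frac1{169}$.*

*Proof.* The even and the odd polynomials of degree at most 7 in two variables form spaces of dimensions 16 and 20. For each space, surjectivity of evaluation at $\theta_1,\dots,\theta_{16}$ is a nonempty Zariski open condition on $\theta$. The two conditions together imply genericity, so generic tuples are dense. Since $F_{i\theta}(x)$ is continuous in $\theta$, it suffices to prove the inequality for one tuple, generic or not.

Take $\theta_j=(j,0)$ and $\theta_{8+j}=(0,j)$ for $1\le j\le8$. The algebra is the direct sum of two copies of $\mathbb R\ltimes_J\mathbb R^{16}$, where $J$ has distinct eigenvalues and hence a cyclic vector. So it has metrics with $v=0$ and
$$(A_1,A_2)\to(N_{16}\oplus0,\ 0\oplus N_{16}).$$
By (13) and (14), along these metrics
$$F\to\frac{340^2}{2\cdot170^2+170}=2-\frac2{341}>2-\frac1{169}.\qquad\blacksquare$$

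**Lemma 4.** *Let $\theta$ be generic and $\gamma>2-\frac1{169}$. Then $\Omega=\{F_{i\theta}\ge\gamma\}$ equals $\Gamma K$ for a compact set $K\subset\mathcal P$.*

*Proof.* Let $K$ consist of the points of $\Omega$ at which $u=1$ and the 16 standard basis vectors of $\mathbb C^{16}$ have $g_V$-length one. Then $\Omega=\Gamma K$. Consider a sequence in $K$; we omit its index and pass to subsequences freely.

Choose $g_0$-orthonormal bases $Y_k=\sigma_kf_k$, where $f_1,f_2$ are orthonormal for the standard inner product and $\sigma_1\ge\sigma_2>0$. We may assume that $f_1$ and $f_2$ converge.

Enumerate $\Theta=\{\xi_1,\dots,\xi_{32}\}$. Apply Gram–Schmidt, for the Hermitian extension of $g_V$, to the corresponding eigenvectors in $V\otimes\mathbb C$. In the resulting unitary basis,
$$A_k=Z_k+U_k,\qquad Z_k=\operatorname{diag}(i\xi_j(Y_k)),\qquad\alpha_k=\tfrac12|U_k|^2,$$
with $U_k$ strictly upper triangular. Since $u=1$ and $|\mathrm{Ric}|^2\le1/\gamma$, formula (14) shows that $U_k$, $v$ and $T$ are bounded. We may assume that they converge, and we denote limits by bars.

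**Step 1.** *There is no Hermitian matrix $X$ with*
$$|X|^2\le168,\qquad\langle\bar T,X\rangle\ge\bar\alpha_2.\tag{15}$$

Suppose there is one, and put $t=1/169$. As $|X|<13$,
$$(\bar\alpha_1+\bar\zeta)+(1-t)(\bar\alpha_2+\bar\zeta)+t\langle\bar T+\tfrac12\bar v\bar v^*,X\rangle\ \ge\ 1+(1-14t)\bar\zeta\ \ge\ 1 .$$
By (14) and Cauchy–Schwarz, the square of the left side is at most
$$\frac{1+(1-t)^2+168t^2}{\gamma}=\frac{2-1/169}{\gamma}<1,$$
a contradiction.

In the next two steps, the spectrum of $X$, with multiplicities, will be a union of strings $\{-\frac{d-1}2,-\frac{d-3}2,\dots,\frac{d-1}2\}$ with $d\le8$. For such $X$,
$$|X|^2=\sum\frac{d(d^2-1)}{12}\le\frac{32\cdot63}{12}=168 .$$

**Step 2.** *The sequence $\sigma_1$ is bounded.*

Suppose $\sigma_1\to\infty$. Fix $j<l$, and write $\eta_k=(\xi_j-\xi_l)(Y_k)$ and $w_k=(U_k)_{jl}$. The $(j,l)$ entry of $[A_1,A_2]=0$ shows that $\eta_1w_2-\eta_2w_1$ is bounded. The $(j,l)$ entry of
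$$2T=\sum_k\big([Z_k,U_k+U_k^*]+[U_k,U_k^*]\big)$$
shows that $\eta_1w_1+\eta_2w_2$ is bounded. Adding the squared moduli, we find that $(\eta_1^2+\eta_2^2)(|w_1|^2+|w_2|^2)$ is bounded. Hence $(\bar U_k)_{jl}=0$ unless $\xi_j(\bar f_1)=\xi_l(\bar f_1)$.

Partition the indices according to the value of $\xi_j(\bar f_1)$. Each class corresponds to collinear points of $\Theta$, so it has size $d\le8$. Let $X$ be diagonal, with entries $\frac{d-1}2,\dots,-\frac{d-1}2$ on each class, in increasing order of the index. Passing to the limit in (6) gives $\langle\bar T,X\rangle\ge\bar\alpha_1+\bar\alpha_2$. This contradicts Step 1.

**Step 3.** *The sequence $\sigma_2$ is bounded away from zero.*

Suppose $\sigma_2\to0$. By Step 2 we may assume that $A_k\to\bar A_k$. By genericity,
$$\xi(f_2)^8=\sum_{j+l\le7}c_{jl}\,\xi(f_1)^j\xi(f_2)^l\qquad(\xi\in\Theta).$$
The coefficients can be chosen bounded: use a fixed linear right inverse of the restriction map, and note that $(f_1,f_2)$ ranges over a compact set of bases. Since $A_1$ and $A_2$ are simultaneously diagonalizable,
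$$A_2^8=\sum_{j+l\le7}i^{-j-l}c_{jl}\,\sigma_1^{-j}\sigma_2^{8-l}A_1^jA_2^l .$$
Here $\sigma_1^{-j}\sigma_2^{8-l}\le\sigma_2^{8-j-l}\to0$. Thus $N=\bar A_2=\bar U_2$ satisfies $N^8=0$, and it commutes with $\bar A_1$.

We use the classical weight filtration of $N$. Choose a Jordan basis. In a chain $e,Ne,\dots,N^{d-1}e$, give $N^je$ the weight $j-\frac{d-1}2$. Let $\mathcal F^t$, for $t\in\frac12\mathbb Z$, be the span of the basis vectors of weight at least $t$. Then $N\mathcal F^t\subset\mathcal F^{t+1}$.

The operator $\bar A_1$ preserves this filtration. Indeed, $\ker N^d$ is spanned by the vectors $N^je'$, in chains of any length $d'$, with $j\ge\max(0,d'-d)\ge\frac{d'-d}2$. These vectors have weight at least $-\frac{d-1}2$. If $e$ generates a chain of length $d$, then $\bar A_1e\in\ker N^d$, and so
$$\bar A_1N^je=N^j\bar A_1e\in\mathcal F^{\,j-(d-1)/2}.$$

Let $X$ act as the scalar $t$ on the orthogonal complement of $\mathcal F^{t+1/2}$ in $\mathcal F^t$. By (6), in an eigenbasis of $X$,
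$$\langle[\bar A_1,\bar A_1^*],X\rangle\ge0,\qquad\langle[N,N^*],X\rangle\ge|N|^2=2\bar\alpha_2 .$$
All chains have length at most 8, so $X$ satisfies (15). This contradicts Step 1.

**Step 4.** *The sequence has a limit point in $K$.*

By Steps 2 and 3, $g_0$ stays in a compact set, and $\rho(e_1),\rho(e_2)$ have bounded $g_V$-operator norms. These two operators have 32 distinct joint eigenvalues. So the unital real algebra they generate has dimension 32, and consists of all complex diagonal maps of $\mathbb C^{16}$.

In particular, the coordinate projections $E_j$ and the maps $iE_j$ have bounded $g_V$-norms. The bound on $iE_j$ and the normalization of the basis vectors make $g_V$ uniformly equivalent to the standard inner product on each coordinate line $\mathbb C$. The bound on the $E_j$ extends this equivalence to $V$.

Finally, $\omega=\pm\sqrt{\det g_0}\,v$ is bounded. So a subsequence converges in $\mathcal P$. Its limit satisfies $u=1$, $F\ge\gamma$ and the normalization, so it lies in $K$. $\blacksquare$

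**Lemma 5.** *Suppose that a non-flat Ricci soliton on some $\mathfrak s_\lambda$ has $F<2$. Then its Ricci flow exists for all $t\ge0$, and the $\Gamma$-invariant function $\Psi=u\sqrt{\det g_0}$ tends to zero along it.*

*Proof.* By uniqueness of complete Ricci flows with bounded curvature [CZ], the left-invariant flow is self-similar. So $F$ is a constant $f<2$ along it, and
$$u'=-2|\mathrm{Ric}|^2=-2u^2/f .$$
The Ricci curvature therefore stays bounded, the flow exists for all $t\ge0$, and $\int_0^\infty u\,dt=\infty$. The quotient metric satisfies $(\log\sqrt{\det g_0})'=-\operatorname{tr}\mathrm{Ric}_{\mathfrak a}\le\sqrt2\,|\mathrm{Ric}|$. Hence
$$(\log\Psi)'\le-\Big(\frac2f-\sqrt{\frac2f}\Big)u,$$
and the constant in parentheses is positive. $\blacksquare$

### 5.2 Proof of C(1)

Take $\theta$ from Lemma 3 and put $M=\sup F_{i\theta}$. Choose $\gamma$ with $2-\frac1{169}<\gamma<M$. By Lemma 4, $M$ is attained.

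The algebra $\mathfrak s_{i\theta}$ is not of real type. By Theorem A, $M<2$ and there is no non-flat solvsoliton.

If a maximizer were a Ricci soliton, its Ricci flow would remain in $\Omega=\Gamma K$. But $\Psi$ has a positive lower bound there, contradicting Lemma 5. $\blacksquare$

### 5.3 Proof of C(2)

Keep $\theta$, $\gamma$ and $\Omega$ as above. Choose $\psi_1,\dots,\psi_{16}$ spanning $(\mathbb R^2)^*$ with $\sum\psi_j=0$. Put $\lambda=i\theta+\varepsilon\psi$, where $\varepsilon>0$.

Then $\mathfrak s_\lambda$ is unimodular and of real type. Taking $g_0=\kappa$, the standard $g_V$ and $\omega=0$ gives $\mathrm{Ric}=-I+(0\oplus I_V)$. This is a solvsoliton, with $F=2$.

By Lemma 4 and $\Gamma$-invariance, $F_\lambda\to F_{i\theta}$ uniformly on $\Omega$ as $\varepsilon\to0$, and $F_\lambda|_\Omega$ attains its maximum at some point $x_\varepsilon$. Both $F_\lambda(x_\varepsilon)$ and $F_{i\theta}(x_\varepsilon)$ tend to $M\in(\gamma,2)$. For small $\varepsilon$, the point $x_\varepsilon$ is therefore interior to $\Omega$. It is thus a local maximum of $F_\lambda$, with value less than 2.

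By (4) and (7), every metric on $\mathfrak s_\lambda$ satisfies
$$\Psi\ge(\operatorname{tr}_{g_0}\kappa)\sqrt{\det g_0}\ge2\sqrt{\det\kappa}>0 .$$
By Lemma 5, $x_\varepsilon$ is not a Ricci soliton. $\blacksquare$

### 5.4 Proof of C(3)

On $\mathbb R^4$ let
$$C=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus0,\qquad N=0\oplus\begin{pmatrix}0&1\\0&0\end{pmatrix},$$
and let $\mathfrak s=\mathbb R\ltimes_{C+N}\mathbb R^4$. Up to isometry and scaling, its metrics correspond to the conjugates $A$ of $C+N$. The metrics near a given one correspond to $kAk^{-1}$ with $k$ near $I$. By (2) and (3),
$$\frac1F=1+\frac{|[A,A^t]|^2}{4|\operatorname{sym}A|^4}.$$
Thus $F\le\frac13$ if and only if $\Delta(A):=|[A,A^t]|^2-8|\operatorname{sym}A|^4\ge0$.

For $t>0$, the conjugate $C+tN$ gives a Ricci soliton with $F=\frac13$, isometric to $\mathbb R^2\times\mathrm{Heis}_3$ [LW1, Example 6.3]. It is not a global maximum: $C+N$ has a cyclic vector, so (13) with $d=4$ gives $M_S\ge\frac56$. We show that it is a local maximum for small $t$.

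Let $\mathfrak z$ be the centralizer of $C$, and let $\mathfrak m=\{[C,X]:X=X^t\}$. Since $\operatorname{ad}C$ is skew-symmetric, it is invertible on $\mathfrak m$, and $\mathfrak{gl}_4=\mathfrak{so}_4+\mathfrak m+\mathfrak z$. So for $k$ near $I$, the matrix $k(C+tN)k^{-1}$ is orthogonally conjugate to $e^X(C+N')e^{-X}$, where $X\in\mathfrak m$ is small and $N'\in\mathfrak z$ is a rank-one nilpotent matrix near $tN$.

For $X\in\mathfrak m$ and $N'\in\mathfrak z$, put $\varphi(X,N')=\Delta(e^X(C+N')e^{-X})$. This smooth function has three properties.

- If $N'$ is nilpotent of rank one, then $\varphi(0,N')=\Delta(N')=0$.
- It is invariant under $X\mapsto e^{aC}Xe^{-aC}$ for $a\in\mathbb R$. Hence its $X$-derivative at $X=0$ vanishes on $[C,\mathfrak m]=\mathfrak m$.
- We have $\varphi(X,0)=4|[C,[X,C]]|^2+O(|X|^3)$, and the quadratic term is positive definite on $\mathfrak m$.

By the third property, $\varphi(\cdot,N')$ is convex on a fixed ball about $0$ for all small $N'$. By the first two, it is nonnegative on that ball when $N'$ is also nilpotent of rank one. Hence, for small $t$, we have $F\le\frac13$ near the soliton $C+tN$. $\blacksquare$
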